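\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Steady Ricci Solitons via a Harmonic Coordinate]{Steady Ricci Solitons on Complex Line Bundles via a Harmonic Radial Coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Stolarski's theorem that a complex line bundle over a Fano K\"ahler-Einstein manifold, with first Chern class proportional to that of the base, carries a one-parameter family of complete gradient steady Ricci solitons.
In a suitable radial coordinate the problem becomes a system of Liouville type on a disc.
One contraction solves it near the zero section, and one Sturm comparison proves completeness.
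\end{abstract}

\maketitle

\section{Introduction}

A \textit{gradient steady Ricci soliton} is a Riemannian manifold $(M,G)$ with a function $h$ such that
\begin{equation} \label{soliton}
Rc(G) = \nabla^2 h .
\end{equation}
Such metrics generalize Ricci-flat metrics. They move under the Ricci flow by diffeomorphisms alone, and they are candidates for models of its singularities.

Many examples come from an ansatz that turns (\ref{soliton}) into ordinary differential equations.
The simplest is Hamilton's cigar~\cite{Ham88}.
Cao~\cite{Cao96} found K\"ahler examples on the canonical bundle of projective space, and Dancer and Wang~\cite{DW11} treated a large class of bundles over products of Fano K\"ahler-Einstein manifolds.
Non-K\"ahler examples on trivial bundles are due to Ivey~\cite{Ivey94} and to Buzano, Dancer, and Wang~\cite{BDW15}.
Stolarski~\cite{Sto15} constructed complete steady solitons on every line bundle over a Fano K\"ahler-Einstein manifold whose first Chern class is proportional to that of the base.
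We reprove his result, Theorem 1.1 of~\cite{Sto15}, in the following form.

\begin{thm} \label{mainthm}
Let $(B, \check g)$ be a Fano K\"ahler-Einstein manifold of real dimension $n$, scaled so that $Rc(\check g) = (n+2) \check g$.
Let $E \to B$ be a complex line bundle with $c_1(E) = q\, c_1(B)$ in $H^2(B,\mathbb{R})$ for some $q \in \mathbb{Q}$.
For every $C > 0$ with
$$C \ge (n+2)^2 q^2,$$
the total space $E$ carries a smooth complete $U(1)$-invariant gradient steady Ricci soliton that induces $\check g$ on the zero section and has maximum scalar curvature $C$.
These solitons are not Einstein, and no two of them are homothetic.
\end{thm}

\noindent For comparison, the completeness estimate of~\cite{Sto15} requires $C > 3 \cdot 2^{-2/3} (n+2)^2 q^2$ and treats $q=0$ separately.
We do not claim that our range is optimal. When $q<-1$, Deng and Wang~\cite{DengWang26} show that the complete solutions fill a closed half-line of parameters, whose endpoint is the noncollapsed soliton of~\cite{App17}.

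Several proofs of the existence statement are known.
Stolarski applies Schauder's theorem at a non-hyperbolic equilibrium of a polynomial system and then estimates the ratio of the two warping functions.
Wink~\cite{Wink17a} independently obtained the case $0<(n+2)q^2<2$ by trapping trajectories in a bounded region.
The closest argument to ours, and the shortest we know of, is Appleton's independent proof~\cite[Theorem 5.1]{App17}.
It combines an analytic existence theorem for the singular initial value problem, monotonicity lemmas for the warping functions and for the potential and its derivative, a short-time bound on the ratio, and a Riccati estimate for the potential.
Wink~\cite{Wink17b} extended that estimate to product bases and to expanders, using the local theory of Buzano~\cite{Buz11}.

Our simplification comes from choosing the radial coordinate $r$ so that $\log r$ is harmonic for the drift Laplacian of the soliton.
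The equations then take the form $\Delta u = F(r^2,u)$, where $\Delta$ is the Laplacian of the flat plane and $F$ is entire.
This choice settles both the local and the global problem.
Locally, the equations are those of a regular radial function on a disc, so Picard iteration gives existence and smoothness together.
Globally, the monotonicity we need can be read off from the signs of the right-hand sides. It bounds the ratio of the warping functions by a multiple of $r$, and $r$ is bounded by the radius of the cigar.
Apart from basic ODE theory, the proof quotes only the formula for the Ricci tensor of the ansatz.

Several ingredients have precedents.
Controlling the ratio of the warping functions is the strategy of~\cite{Sto15} and~\cite{App17}, and our inequality $a \le b$ in Section~\ref{completeness} is an integrated form of an estimate in the proof of~\cite[Lemma 5.4]{App17}.
The coordinate $\log r$ is a weighted version of the harmonic time used in cosmology to put Einstein's equations in Toda form; see for instance~\cite{IM94}.
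The description of solitons as zero-energy trajectories appears in~\cite{BPDW14}.
The bound on $r$ is a radial case of the Schwarz lemma of Ahlfors~\cite{Ahl38}.

Section~\ref{setup} derives the system, Section~\ref{existence} solves it, and Section~\ref{completeness} proves completeness.
These three sections are the whole proof of Theorem~\ref{mainthm}.
Sections~\ref{uniqueness} and~\ref{geometry} recover the accompanying results of~\cite{Sto15} on uniqueness, on the sign of the Ricci curvature, and on the K\"ahler condition.

\section{Setup} \label{setup}

Let $\check\omega$ be the K\"ahler form of $B$, so that $2\pi c_1(B) = (n+2)[\check\omega]$, and put
$$p = -\tfrac12 (n+2) q .$$
Fix a Hermitian metric on $E$, with unit circle bundle $P$ and zero section $B_0$.
Since $2p[\check\omega] = -2\pi c_1(E)$, there is a connection form $\theta$ on $P$, with integral $2\pi$ over each fiber, such that $d\theta = 2p\,\check\omega$.
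We omit pullbacks from the notation.
On the product of an interval with $P$, consider
\begin{equation} \label{ansatz}
G = ds^2 + f(s)^2 \theta^2 + g(s)^2 \check g, \qquad h = h(s).
\end{equation}
Both $Rc(G)$ and $\nabla^2 h$ are diagonal with respect to the radial, circle, and horizontal directions (see~\cite[Section 4]{DW11} or~\cite[Appendix A]{App17}).
In that order, the eigenvalues of $Rc(G)$ are
\begin{gather*}
-\frac{f_{ss}}{f} - n \frac{g_{ss}}{g}, \qquad\quad
-\frac{f_{ss}}{f} - n \frac{f_s g_s}{fg} + np^2 \frac{f^2}{g^4}, \\
-\frac{g_{ss}}{g} - \frac{f_s g_s}{fg} - (n-1) \frac{g_s^2}{g^2} + \frac{n+2}{g^2} - 2p^2 \frac{f^2}{g^4},
\end{gather*}
and those of $\nabla^2 h$ are $h_{ss}$, $f_s h_s/f$, and $g_s h_s/g$.

Introduce the weighted volume, the ratio, and the drift Laplacian on functions of $s$:
$$V = f g^n e^h, \qquad Q = \frac{pf}{g}, \qquad L\psi = \frac{(V \psi_s)_s}{V} = \Delta_G \psi + h_s \psi_s .$$
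The circle and horizontal components of (\ref{soliton}) are then
\begin{equation} \label{tangential}
L \log f = \frac{nQ^2}{g^2}, \qquad L \log g = \frac{n+2-2Q^2}{g^2},
\end{equation}
and the radial component is
\begin{equation} \label{radial}
(\log V)_{ss} + (\log f)_s^2 + n (\log g)_s^2 = 0 .
\end{equation}
In place of (\ref{radial}) we impose, for a constant $C$,
\begin{equation} \label{potential}
Lh = C .
\end{equation}
Proposition~\ref{recover} will show that (\ref{radial}) follows.
Adding up (\ref{tangential}) and (\ref{potential}) gives
\begin{equation} \label{jacobi}
\frac{V_{ss}}{V} = L \log V = C + \frac{n(n+2-Q^2)}{g^2}.
\end{equation}

Now change variables by $dr/r = ds/V$, and write
$$f = r e^a, \qquad g = e^b, \qquad w = a + nb + h .$$
Then $V = re^w$, $ds = e^w dr$, and $L = e^{-2w} \Delta$, where $\Delta = r^{-1} \partial_r\, r\, \partial_r$.
Because $\Delta \log r = 0$, equations (\ref{tangential}) and (\ref{potential}) become
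\begin{equation} \label{system}
\left\{
\begin{aligned}
\Delta a &= nQ^2\, e^{2w-2b}, \\
\Delta b &= (n+2-2Q^2)\, e^{2w-2b}, \\
\Delta h &= C e^{2w},
\end{aligned}
\right.
\qquad \text{where } Q = p\, r e^{a-b}.
\end{equation}

\begin{definition}
A \textit{regular solution} on $[0,R)$ is a solution $u = (a,b,h)$ of (\ref{system}) that is a smooth function of $r^2$ and has $u(0)=0$.
\end{definition}

A regular solution determines $s = \int_0^r e^w dr$, and hence $f$, $g$, and $G$.
It also satisfies
\begin{equation} \label{flux}
r\, u_r(r) = \int_0^r \sigma\, \Delta u(\sigma)\, d\sigma .
\end{equation}
In particular, a linear combination of $a,b,h$ with nonnegative Laplacian on an interval $[0,\rho)$ is nondecreasing and nonnegative there.
We identify $r$ with the norm on $E$ and write $E_R$ for the disc bundle $\{ r < R \}$.

\begin{prop} \label{recover}
A regular solution on $[0,R)$ defines a smooth $U(1)$-invariant gradient steady Ricci soliton $(G,h)$ on $E_R$.
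It induces $\check g$ on $B_0$, and its scalar curvature is $S = C - h_s^2$.
\end{prop}

\begin{proof}
We have
$$G = e^{2a} (dr^2 + r^2 \theta^2) + \frac{e^{2w} - e^{2a}}{r^2}\, (r\, dr)^2 + e^{2b} \check g .$$
The three coefficients are smooth functions of $r^2$, since $a(0)=w(0)=0$.
In a local unitary trivialization with fiber coordinate $\zeta = re^{i\phi}$, write $\theta = d\phi + \alpha$, where $\alpha$ is a one-form on the base.
Then $dr^2 + r^2\theta^2 = |d\zeta + i \zeta \alpha|^2$ and $r\,dr = \frac12 d|\zeta|^2$ are smooth.
So $G$ and $h$ are smooth on $E_R$. Along $B_0$ we have $G = |d\zeta|^2 + \check g$, which is positive definite.

Next we verify (\ref{radial}).
Let $(x,y,z) = (\log f, \log g, \log V)$, and let a dot denote $r\partial_r = V \partial_s$, so that $\ddot\psi = V^2 L\psi$.
Put
$$U = Ce^{2z} + n(n+2) e^{2z-2y} - np^2 e^{2z+2x-4y}.$$
Equations (\ref{tangential}) and (\ref{jacobi}) say that
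$$\ddot x = -\tfrac12 U_x, \qquad n \ddot y = -\tfrac12 U_y, \qquad \ddot z = U = \tfrac12 U_z .$$
Hence the energy $U + \dot x^2 + n \dot y^2 - \dot z^2$ is constant.
As $r \to 0$ we have $(U, \dot x, \dot y, \dot z) \to (0,1,0,1)$, so the energy is zero.
Since $U - \dot z^2 = \ddot z - \dot z^2 = V^2 z_{ss}$, this is (\ref{radial}).

Thus (\ref{soliton}) holds off $B_0$, and by continuity on all of $E_R$.
Its trace gives $S = \Delta_G h = Lh - h_s^2 = C - h_s^2$.
\end{proof}

\section{Existence} \label{existence}

\begin{prop} \label{local}
For each $C \in \mathbb{R}$ there is a regular solution on a maximal interval $[0,R)$, with $0 < R \le \infty$.
If $R < \infty$, then $u$ is unbounded on $[0,R)$.
\end{prop}

\begin{proof}
In the variable $t = r^2$, the system (\ref{system}) reads $4(t u_t)_t = F(t,u)$, where $F : \mathbb{C} \times \mathbb{C}^3 \to \mathbb{C}^3$ is entire and is real at real arguments.
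Integrating twice, we look for a fixed point of
\begin{equation} \label{picard}
(Tu)(t) = \frac{t}{4} \int_0^1 \!\! \int_0^1 F\big(\sigma\tau t,\, u(\sigma\tau t)\big)\, d\sigma\, d\tau .
\end{equation}
Let $M \ge 1$ bound $|F|$ and $|\partial_u F|$ on $\{ |t| \le 1,\ |u| \le 1\}$.
Consider the holomorphic maps $u : \{ |t| < 1/M \} \to \mathbb{C}^3$ that are real for real $t$ and satisfy $\sup |u| \le 1$.
They form a complete metric space under the supremum norm, and on it
$$\sup |Tu| \le \tfrac14, \qquad \sup |Tu - T\tilde u| \le \tfrac14 \sup |u - \tilde u| .$$
So $T$ has a fixed point, which is a regular solution near $r=0$.

For $r>0$ the system is a nonsingular ODE, so this solution extends to a maximal interval $[0,R)$.
If $R$ is finite and $u$ is bounded, then $u_r$ is bounded by (\ref{flux}).
The solution then extends past $R$, which is impossible.
\end{proof}

The contraction is locally uniform in $C$, so the solutions depend continuously on $C$.

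\section{Uniqueness} \label{uniqueness}

The same contraction shows that no soliton of the form (\ref{ansatz}) has been missed.
Recall the conditions for (\ref{ansatz}) to close up smoothly over $B_0$ at $s=0$: the function $f$ extends to a smooth odd function with $f_s(0)=1$, and $g>0$ and $h$ extend to smooth even functions.

\begin{thm}
Let $(G,h)$ be a gradient steady Ricci soliton of the form (\ref{ansatz}) that closes up smoothly over $B_0$.
Then $f$, $g$, and $h_s$ are determined by $g(0)$ and the value $C$ of the scalar curvature on $B_0$.
After scaling to $g(0)=1$ and normalizing $h(0)=0$, the soliton is the one given by Proposition~\ref{local}.
\end{thm}

\begin{proof}
Normalize as stated.
Hamilton's identity~\cite{Ham95} says that $S + |\nabla h|^2$ is constant on a connected gradient steady soliton.
Since $S = \Delta_G h$, this is (\ref{potential}).
As $V = s + O(s^3)$ is smooth, the formula
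$$r = s \exp \int_0^s \Big( \frac{1}{V(\sigma)} - \frac1\sigma \Big) d\sigma$$
defines a smooth coordinate with $dr/r = ds/V$.
So $u = (\log (f/r), \log g, h)$ is a solution of (\ref{system}) that is smooth in $r$ and has $u(0)=0$.
It therefore satisfies $u = Tu$ for real $t \ge 0$.
By the contraction estimate on a short real interval, $u$ agrees near $r=0$ with the solution of Proposition~\ref{local}.
Uniqueness for nonsingular ODEs does the rest.
\end{proof}

\section{Completeness} \label{completeness}

\begin{thm} \label{complete}
Let $C = k^2$, where $k>0$ and $k \ge 2|p|$, and let $u$ be the maximal regular solution on $[0,R)$.
Then $Q^2 < 1$ on $[0,R)$, and $s \to \infty$ as $r \to R$.
\end{thm}

\begin{proof}
Since $Q(0)=0$, there is a largest interval $[0,\rho) \subset [0,R)$ on which $Q^2<1$.
We work on this interval.
By (\ref{system}), the Laplacians of $a$, $b$, and $h$ are nonnegative, and so is
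$$\Delta (b-a) = (n+2)(1-Q^2)\, e^{2w-2b}.$$
Hence (\ref{flux}) gives
\begin{equation} \label{signs}
0 \le a \le b, \qquad 0 \le h .
\end{equation}
In particular $g \ge 1$, so (\ref{jacobi}) yields $k^2 V \le V_{ss} \le \ell^2 V$ with $\ell = \sqrt{k^2 + n(n+2)}$.
At $s=0$ we have $V=0$ and $V_s = 1 + r w_r = 1$.
By Sturm comparison,
\begin{equation} \label{sturm}
\frac{\sinh ks}{k} \le V \le \frac{\sinh \ell s}{\ell}.
\end{equation}
The lower bound gives
$$(\log r)_s = \frac1V \le \frac{k}{\sinh ks} = \Big( \log \tanh \frac{ks}{2} \Big)_s .$$
Since $r/s \to 1$ as $s \to 0$, and since $a \le b$, we conclude that
\begin{equation} \label{cigar}
r \le \frac2k \tanh \frac{ks}{2}, \qquad |Q| \le |p|\, r \le \tanh \frac{ks}{2}.
\end{equation}
In particular $\rho$ is finite.

Suppose that $s$ is bounded on $[0,\rho)$.
The upper bound in (\ref{sturm}) shows that $w = \log (V/r)$ is bounded above near $\rho$.
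As $w = a+nb+h$ is a sum of nonnegative terms, $u$ is bounded on $[0,\rho)$, and Proposition~\ref{local} gives $\rho < R$.
But then $|Q(\rho)|<1$ by (\ref{cigar}), contrary to the choice of $\rho$.
Therefore $s \to \infty$ as $r \to \rho$, and this forces $\rho = R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The hypothesis on $C$ says that $C>0$ and $C \ge 4p^2$.
Propositions~\ref{local} and~\ref{recover} give a smooth soliton on $E_R$.
By Theorem~\ref{complete}, the $1$-Lipschitz function $s$ is proper on $E_R$, so $G$ is complete.
Since $s/r$ is a smooth positive function of $r^2$ and $s_r>0$, the map $v \mapsto (s/r)\, v$ is a $U(1)$-equivariant diffeomorphism from $E_R$ onto $E$.

Because $\Delta h>0$, equation (\ref{flux}) gives $h_s>0$ off $B_0$.
So $S = C - h_s^2$ attains its maximum $C$ exactly on $B_0$.
In particular $S$ is not constant, and $G$ is not Einstein.
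A homothety between two of these solitons must carry $B_0$ to $B_0$.
Both metrics give $B_0$ the same volume, so the homothety is an isometry and the two values of $C$ agree.
\end{proof}

\begin{remark}
When $B$ is a point, (\ref{system}) reduces to Liouville's equation $\Delta h = Ce^{2h}$, and $f = r = \frac2k \tanh \frac{ks}{2}$ is the cigar.
This is the model behind (\ref{cigar}).
\end{remark}

\section{Geometric Properties} \label{geometry}

We close with two properties established in~\cite{Sto15}.
The concavity argument in the first goes back to~\cite{BDW15}.

\begin{thm}
The solitons of Theorem~\ref{mainthm} have nonnegative Ricci curvature.
\end{thm}

\begin{proof}
Since $Q^2<1$, the functions $a$, $b$, and $h$ are nondecreasing.
So the eigenvalues $f_s h_s/f$ and $g_s h_s/g$ of $Rc = \nabla^2 h$ are nonnegative.
Differentiating $h_{ss} + (\log V)_s h_s = C$ and using (\ref{radial}) gives
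$$(V h_{ss})_s = -V (\log V)_{ss}\, h_s \ge 0 .$$
As $V h_{ss}$ vanishes at $s=0$, the remaining eigenvalue $h_{ss}$ is nonnegative too.
\end{proof}

Let $J$ be the $G$-orthogonal almost complex structure with fundamental form
$$\Omega = f\, ds \wedge \theta + g^2 \check\omega = e^{a+w}\, r\, dr \wedge \theta + e^{2b} \check\omega .$$
The second expression shows that $J$ is smooth across $B_0$.
Its $(1,0)$-forms are spanned by those of $B$ and by $ds/f + i\theta$, whose differential $2ip\,\check\omega$ has type $(1,1)$.
So $J$ is integrable.
The K\"ahler solitons in the next statement were first constructed in~\cite{Cao96, DW11}.

\begin{thm}
The solitons of Theorem~\ref{mainthm} are K\"ahler with respect to $J$ if and only if $c_1(E) = -c_1(B)$.
\end{thm}

\begin{proof}
We have $d\Omega = 2g (g_s - Q)\, ds \wedge \check\omega$.
By (\ref{flux}), $g_s = \frac{n+2}{2}\, r + O(r^3)$, while $Q = pr + O(r^3)$.
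So $d\Omega=0$ forces $2p = n+2$, that is, $q=-1$.

Conversely, suppose that $2p = n+2$.
In the notation of the proof of Proposition~\ref{recover}, put
$$D_1 = \dot y - \frac{p fV}{g^2} = \frac{V}{g}(g_s - Q), \qquad D_2 = \dot h - \frac{C fV}{2}, \qquad D_3 = \dot x + \dot z - \frac{2V}{f}.$$
Equations (\ref{tangential}), (\ref{potential}), and (\ref{jacobi}) give the linear system
$$\dot D_1 = \frac{p fV}{g^2} (2D_1 - D_3), \qquad \dot D_2 = -\frac{C fV}{2} D_3, \qquad \dot D_3 = -\frac{2V}{f} (nD_1 + D_2).$$
Near $r=0$, each $D_i$ is an analytic function of $r^2$ vanishing at $0$. Moreover, $fV = O(r^2)$ and $V/f = O(1)$.
If all the $D_i$ are $O(r^{2j})$, the first two equations show that $D_1$ and $D_2$ are $O(r^{2j+2})$, and then the third shows the same for $D_3$.
By induction the $D_i$ vanish near $r=0$.
Since they solve a linear system, they vanish everywhere, and so $d\Omega=0$.
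\end{proof}

\end{document}
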